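\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bw}{\mathbf w}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Got}{Got}
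\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}

\title[Ideals of linear sections of secant varieties]{Ideals of linear sections of secant varieties and a conjecture of Buczy\'nski, Ginensky and Landsberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^n$ be a smooth variety with Gotzmann number $\Got(h_X)$. Buczy\'nski, Ginensky and Landsberg showed that for $d\ge \Got(h_X)+r-1$ the $r$-th secant variety of $v_d(X)$ is, as a set, a linear section of the $r$-th secant variety of $v_d(\PP^n)$. They predicted the same for ideals. We prove the equality of ideals for every smooth $X$ when $d\ge\Got(h_X)+c(r,n)$, with a constant independent of $X$. In the original range the prediction is false, even for schemes: for large $r$ and $n\ge5\sqrt r$ the constant must exceed $2^{r^{1/13}}$. Up to integral closure the equality holds for $d\ge e+r-1$, where $X$ is cut out by forms of degree at most $e$, and this bound is sharp.
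\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of whether every equation of a secant variety of a re-embedded smooth variety comes from the ambient Veronese variety. Buczy\'nski, Ginensky and Landsberg \cite{BGL} answered the set-theoretic form of the question and conjectured an answer for ideals. We (i) prove their conjecture after a change of the additive constant in their degree bound, (ii) show that such a change is necessary, and (iii) give a sharp range in which the conjecture holds up to integral closure.

The base field is $\CC$, and varieties are reduced and irreducible.

\subsection{Ideals of secant varieties of Veronese re-embeddings}

Let $X\subset\PP^n$ be a variety. Write $v_d$ for the $d$-th Veronese map, $\langle\cdot\rangle$ for the linear span, and $\sigma_r(Y)$ for the closure of the union of the spans of $r$ points of $Y$. Let $\Got(h_X)$ be the Gotzmann number of the Hilbert polynomial of $X$. For a hypersurface it equals the degree.

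By \cite[Thm~1.1]{BGL}, if $X$ is smooth and $d\ge\Got(h_X)+r-1$, then $\sigma_r(v_d(X))$ is the support of the scheme $\sigma_r(v_d(\PP^n))\cap\langle v_d(X)\rangle$. Directly after that theorem, its authors state the expectation that it holds for homogeneous ideals:
\begin{equation}\label{star}
I\bigl(\sigma_r(v_d(X))\bigr)=I\bigl(\sigma_r(v_d(\PP^n))\bigr)+I\bigl(\langle v_d(X)\rangle\bigr).
\end{equation}
We establish \eqref{star} under a bound of the same shape.

\begin{theorem}\label{main}
For all $r,n\ge1$ there is an integer $c(r,n)$ such that \eqref{star} holds for every smooth variety $X\subset\PP^n$ and every $d\ge\Got(h_X)+c(r,n)$.
\end{theorem}

The constant comes from a Noetherianity argument, and we do not obtain an explicit value. It cannot be $r-1$, nor any polynomial in $r$ and $n$:

\begin{theorem}\label{counter}
For every sufficiently large $r$ there is an integer $e_0$ with the following property. If $n\ge5\sqrt r$, if $X\subset\PP^n$ is any smooth hypersurface of degree $e\ge e_0$, and if
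\[
e+r-1\le d\le e+2^{r^{1/13}},
\]
then the projective scheme $\sigma_r(v_d(\PP^n))\cap\langle v_d(X)\rangle$ is not reduced. In particular \eqref{star} fails.
\end{theorem}

A statement between equality of sets and equality of ideals does hold with the constant $r-1$.

\begin{theorem}\label{closure}
Let $X\subset\PP^n$ be a smooth variety cut out as a scheme by forms of degree at most $e$, and let $d\ge e+r-1$. In the homogeneous coordinate ring of $\sigma_r(v_d(\PP^n))$, the ideal of $\sigma_r(v_d(X))$ is the integral closure of the ideal generated by the linear equations of $\langle v_d(X)\rangle$. In particular,
\[
\sigma_r(v_d(X))=\bigl(\sigma_r(v_d(\PP^n))\cap\langle v_d(X)\rangle\bigr)_{\rm red}.
\]
\end{theorem}

One may take for $e$ the Castelnuovo--Mumford regularity $\reg(X)$ of the ideal of $X$. By Gotzmann's theorem $\reg(X)\le\Got(h_X)$, so Theorem~\ref{closure} contains \cite[Thm~1.1]{BGL}. Its bound is optimal for every smooth hypersurface of degree $e>r$, see Remark~\ref{sharp}.

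Both positive results rest on one lemma. Fix $r$. For a variety $Y$, let $\Delta_k(Y)\subset Y^k$ be the reduced locus of $k$-tuples with at most $r$ distinct entries. For a graded-commutative differential graded (dg) $\CC$-algebra $\cA$, define
\[
D_k(\cA)=\operatorname{image}\Bigl(\mult\colon\cA^{\otimes k}\longrightarrow\prod_\pi\cA^{\otimes|\pi|}\Bigr).
\]
Here $\pi$ runs over the partitions of $\{1,\dots,k\}$ into $|\pi|\le r$ blocks, and $\mult$ multiplies the factors in each block. Then $D_k(\cA)$ is a dg algebra, and $D_k(\CC[Y])=\CC[\Delta_k(Y)]$ for affine $Y$.

By a \emph{Tate resolution} \cite{Tate} of a quotient ring $R/I$ we mean a dg algebra $\cA$, freely generated over $R$ by variables of positive homological degree, finitely many in each degree, whose homology is $R/I$ in degree zero.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $Y\subset\Af^n$ be a smooth closed subvariety and let $\cA$ be a Tate resolution of $\CC[Y]$ over $\CC[\Af^n]$. Then $D_k(\cA)$ is a resolution of $\CC[\Delta_k(Y)]$.
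\end{lemma}

The equations of degree $k$ of $\sigma_r(v_d(X))$ are the symmetric forms of multidegree $(d,\dots,d)$ vanishing on $\Delta_k(X)$. The lemma resolves $\cO_{\Delta_k(X)}$ by sheaves which are built, up to twists, from pieces that do not depend on $X$. We prove a vanishing theorem for these pieces which is uniform in $k$.

For Theorem~\ref{counter} we find a cubic such that subtracting a multiple of a fixed cube lowers its border rank, in the sense appropriate to large $d$, for exponentially many multiples. This makes a Zariski tangent space of $\sigma_r(v_d(\PP^n))$ too large for the linear equations of $\langle v_d(X)\rangle$ to cut it down to that of $\sigma_r(v_d(X))$.

\subsection{Background and earlier work}

Buczy\'nski and Jelisiejew \cite[Thm~7.1]{BJ} extended the set-theoretic theorem to arbitrary fields. Equality \eqref{star} follows whenever the ideal of $\sigma_r(v_d(X))$ is generated by linear forms and catalecticant minors. For $d\gg0$, Agostini and Park \cite{AP} proved such generation when $\dim X\le2$ or $r\le2$, with effective bounds for curves. They build on work of Choi, Lacini, Park and Sheridan \cite{CLPS}, and effective results for $r=2$ are in \cite{CP}. In general the minors do not define the secant variety even as a set \cite{BB}. The scheme they define for $X=\PP^n$ is studied in \cite{BK}. We know of no earlier proof of \eqref{star}, or of its scheme-theoretic version, for arbitrary $r$ and $\dim X$, even with $d\gg0$ depending on $X$.

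Sam \cite{Sam} showed that the ideals $I(\sigma_r(v_d(X)))$ are generated in degrees bounded independently of $d$. Our use of Higman's lemma follows his, and that of Cohen \cite{Cohen} and Hillar--Sullivant \cite{HS}. Smoothness enters through a local retraction of the ambient space onto $X$, an idea taken from \cite{BGL} and \cite{BJ}. The way a cube is split off in Lemma~\ref{W} is akin to the ray families of \cite{CJN}.

\subsection{A more precise version of Theorem~\ref{main}}

\begin{theorem}\label{precise}
There is an integer $c_0=c_0(r,n)$ such that \eqref{star} holds for a smooth variety $X\subsetneq\PP^n$ in each of the following cases:
\begin{enumerate}
\item $d\ge(nr+1)\reg(X)+c_0$;
\item $X$ is a complete intersection of type $(e_1,\dots,e_s)$ and $d\ge e_1+\dots+e_s+c_0$.
\end{enumerate}
\end{theorem}

\subsection*{Overview}
Section~\ref{positive} contains the proofs of the main lemma and of Theorems~\ref{precise}, \ref{main} and~\ref{closure}. In Section~\ref{negative} we construct the cubic and prove Theorem~\ref{counter}.

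\section{Proofs of the positive results}\label{positive}

\subsection{Equations and diagonals}

Let $S=\CC[x_0,\dots,x_n]$. The ambient space of $v_d(\PP^n)$ has homogeneous coordinate ring $\Sym S_d$, and the ideal of $\langle v_d(X)\rangle$ is generated by $I_d(X)\subset S_d$.

On a chart $\Af^n=\{x_0\ne0\}$ with coordinate ring $R$, we identify $S_d$ with $R_{\le d}$. We write $[h]$ for $h\in R$ regarded as an element of degree one of $\Sym R$. Elements of $\Sym R$ are polynomial functions on the dual space $R^*$. Let $J_r\subset\Sym R$ be the ideal of those vanishing at all functionals $\sum_{i=1}^rt_i\ev_{y_i}$, where $t_i\in\CC$ and $\ev_{y_i}$ is evaluation at $y_i\in\Af^n$. Thus
\[
I(\sigma_r(v_d(\PP^n)))=J_r\cap\Sym R_{\le d}.
\]
We identify $\Sym^k$ with symmetric tensors. The next lemma is a form of the description of secant ideals by prolongation \cite{LM}.

\begin{lemma}\label{prolong}
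Let $Y\subset\Af^n$ be a subvariety. An element $F\in\Sym^kR$ vanishes at all $\sum_{i=1}^rt_i\ev_{y_i}$ with $y_i\in Y$ if and only if it vanishes on $\Delta_k(Y)$ as an element of $R^{\otimes k}$. Hence $F\in\Sym^kS_d$ vanishes on $\sigma_r(v_d(X))$ if and only if it vanishes on $\Delta_k(X)$.
\end{lemma}

\begin{proof}
The coefficient of $t_1^{k_1}\cdots t_r^{k_r}$ in $F(\sum t_i\ev_{y_i})$ is a multinomial coefficient times the value of $F$ at a tuple in which $y_i$ is repeated $k_i$ times.
\end{proof}

\subsection{Proof of the main lemma}

Write $\bar R=R/I=\CC[Y]$. Let $\partial$ be the differential of $\cA$, let $\fa=\ker(\cA\to\bar R)$, and let $P=\fa/\fa^2$. As a module, $P$ is the sum of $I/I^2$ and the free $\bar R$-module on the variables of $\cA$. Since $Y$ is smooth, $P$ is a complex of projective $\bar R$-modules and
\[
\textstyle\bigoplus_m\fa^m/\fa^{m+1}=\Sym_{\bar R}P=:\cB,
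\]
where the symmetric algebra is graded-commutative. In each homological degree the $\fa$-adic and $I$-adic topologies agree. A hat denotes degreewise completion.

\emph{Step 1: $P$ is exact.} This is a standard property of the cotangent complex \cite{Quillen}, and we recall the reason. The complex $\fa$ is exact, so $\widehat\fa$ is exact and $H_0(P)=0$. Suppose that $P$ is exact in degrees below $i$. Then it is the sum of a contractible complex and a complex concentrated in degrees $\ge i$. So for $m\ge1$ the complex $P^{\otimes m}$ and its direct summand $\Sym^mP$ are exact in degree $i-1$. Successive approximation gives $H_{i-1}(\widehat{\fa^2})=0$. The sequence $0\to\widehat{\fa^2}\to\widehat\fa\to P\to0$ now gives $H_i(P)=0$.

Consequently $P=Q\oplus\partial Q$, where $Q$ is a graded projective module and $\partial\colon Q\to\partial Q$ is bijective.

\emph{Step 2: the statement holds for $\cB$.} Let $h$ be the $\bar R$-linear derivation of $\cB$ of degree $+1$ with $h(q)=0$ and $h(\partial q)=q$ for $q\in Q$. A derivation of $\cB$ acts on all tensor powers compatibly with $\mult$, hence on $D_k(\cB)$. Give $P$ weight one and $\bar R$ weight zero. On the part of $D_k(\cB)$ of weight $m$, the operator $\partial h+h\partial$ is multiplication by $m$. So the parts of positive weight are exact. The part of weight zero is $D_k(\bar R)$.

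\emph{Step 3: comparison of $\cA$ with $\cB$.} By formal smoothness, $\widehat R\to\bar R$ has a section as a map of algebras. This makes $\widehat\cA$ a dg $\bar R$-algebra. Lift $Q\subset P$ to an $\bar R$-linear graded map $Q\to\widehat\fa$, and extend it to $\partial Q$ so that it commutes with $\partial$. The resulting map of dg algebras $\cB\to\widehat\cA$ is an isomorphism on associated graded algebras. Hence $\widehat\cB\cong\widehat\cA$, compatibly with the maps to $\bar R$.

Let $\mathfrak I=\ker(R^{\otimes k}\to\bar R^{\otimes k})$. In each degree, the source and target of $\mult$ are finite $R^{\otimes k}$-modules. So the $\mathfrak I$-adic completion of $D_k(\cA)$ is the image of the completed map, which depends only on $\widehat\cA$. Elements of $\mathfrak I$ are boundaries in the dg algebra $D_k(\cA)$. They therefore annihilate its homology, and completion leaves the homology unchanged. The same remarks apply to $\cB$, with $\cB_0$ in place of $R$. Thus $D_k(\cA)$ and $D_k(\cB)$ have the same homology, and Step 2 concludes the proof. \qed

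\begin{corollary}\label{affine}
Let $Y\subset\Af^n$ be a smooth closed subvariety with ideal $I$. If $F\in\Sym^kR$ vanishes on $\Delta_k(Y)$, then $F\in J_r+([h]:h\in I)$.
\end{corollary}

\begin{proof}
In degree zero, the main lemma says that the ideal of $\Delta_k(Y)$ is the sum of $\mathfrak I$ and the ideal of $\Delta_k(\Af^n)$. Decompose $F$ accordingly, average over the symmetric group, and apply Lemma~\ref{prolong}.
\end{proof}

\subsection{A uniform vanishing theorem}

Let $\cA$ be a free graded-commutative $S$-algebra with finitely many variables in each homological degree. Each variable $y$ has a homological degree $|y|\ge1$ and an internal degree $\deg y\ge1$. The associated sheaf on $\PP^n$ is $\bigoplus_w\cO(-\deg w)$, summed over the monomials $w$ in the variables. Its $k$-th external tensor power is the sheaf
\[
\cE=\bigoplus_{\bw=(w_1,\dots,w_k)}\cO(-\deg w_1,\dots,-\deg w_k)
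\]
on $(\PP^n)^k$. The maps $\mult$ glue to a map of sheaves with source $\cE$. Let $\cN$ be its kernel and let $\cC=\cE/\cN$. If $\Af^n$ is the complement of a hyperplane, then the sections of $\cC$ on $(\Af^n)^k$ are obtained by applying $D_k$ to the dehomogenisation of $\cA$. Such open sets cover $(\PP^n)^k$. A subscript $j$ denotes homological degree, and $\bd=(d,\dots,d)$.

\begin{lemma}\label{vanishing}
There is an integer $c_0=c_0(r,n)\ge1$ with the following property. Suppose that $d\ge c_0+\deg w$ for all monomials $w$ of $\cA$ with $|w|\le nr+1$. Then for all $k$ and all $j\le nr+1$, the sheaves $\cN_j(\bd)$ and $\cC_j(\bd)$ have no higher cohomology.
\end{lemma}

\begin{proof}
The sheaf $\cE_j(\bd)$ has no higher cohomology, so it suffices to treat $\cN_j$. The \emph{content} of a word $\bw$ records how often each variable occurs in it. The map $\mult$ preserves content, so $\cN_j=\bigoplus_\omega\cN_\omega$, summed over contents. Number the variables occurring in $\omega$, and call the list of their parities and multiplicities the \emph{type} of $\omega$. The multiplicities sum to at most $nr+1$, so there are finitely many types. It suffices to find a constant for each type.

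Order the finitely many monomials that can occur in a word of content $\omega$, in a way depending only on the type. Order the words of length $k$ lexicographically. Then $\cN_\omega$ has a filtration with quotients
\[
\cI_\bw(-\deg w_1,\dots,-\deg w_k),
\]
where the ideal sheaf $\cI_\bw$ consists of the coefficients of $\bw$ in the local sections of $\cN_\omega$ involving no larger word. After trivialising $\cO(1)$ on $\Af^n$, the map $\mult$ on $(\Af^n)^k$ does not involve the internal degrees. So the collection of ideal sheaves $\cI_\bw$ depends only on $r$, $n$ and the type.

Let $\fb_\bw\subset S^{\otimes k}$ be the ideal spanned by all multihomogeneous sections of $\cI_\bw$. Inserting a tensor factor $1$ preserves both the kernel of $\mult$ and the order of words. Hence, if $\bw'$ arises from $\bw$ by inserting letters $1$, the corresponding inclusion $S^{\otimes k}\subset S^{\otimes k'}$ maps $\fb_\bw$ into $\fb_{\bw'}$. Use the lexicographic monomial order, with the variables ordered first by tensor factor. Then this inclusion also maps $\ini(\fb_\bw)$ into $\ini(\fb_{\bw'})$.

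Let $\Omega$ be the set of sequences $((w_1,\alpha_1),\dots,(w_k,\alpha_k))$ of any length such that $\bw$ has content $\omega$ and $x^{\alpha_1}\otimes\dots\otimes x^{\alpha_k}\in\ini(\fb_\bw)$. Put $(w,\alpha)\le(w',\alpha')$ if $w=w'$ and $x^\alpha$ divides $x^{\alpha'}$. This is a well-quasi-order by Dickson's lemma. By Higman's lemma \cite{Higman} there is a finite subset $\Omega_0\subset\Omega$ such that every element of $\Omega$ has a subsequence dominating an element of $\Omega_0$ term by term. Both sequences have content $\omega$, so the omitted terms have $w_i=1$. By the previous paragraph, every $\ini(\fb_\bw)$ is therefore generated by monomials whose exponents are at most the largest exponent $b$ occurring in $\Omega_0$.

The Taylor resolution of $\ini(\fb_\bw)$ has all its generators in multidegrees with entries at most $(n+1)b$. By semicontinuity of multigraded Betti numbers, so does the minimal free resolution of $\fb_\bw$. If all $a_i\ge(n+1)b$, then $\cI_\bw(a_1,\dots,a_k)$ thus has a finite left resolution by sheaves without higher cohomology, and so has none itself. Hence any $c_0\ge(n+1)b$ works for this type.
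\end{proof}

\subsection{Proofs of Theorems~\ref{precise} and~\ref{main}}

\begin{lemma}\label{tate}
For $X\subsetneq\PP^n$, the ring $S/I(X)$ has a homogeneous Tate resolution over $S$ in which $\deg y\le|y|\reg(X)$ for every variable $y$.
\end{lemma}

\begin{proof}
Put $\rho=\reg(X)\ge1$. Suppose that $\cA'$ has been constructed with variables of homological degree at most $i$ satisfying the bound, and that $\fa'=\ker(\cA'\to S/I(X))$ is exact in degrees below $i$. We start with $i=0$ and $\cA'=S$. Then $H_i(\fa'\otimes_S^{\mathbf L}\CC)=H_i(\fa')\otimes_S\CC$, so there is an exact sequence
\[
\operatorname{Tor}^S_{i+1}(S/I(X),\CC)\longrightarrow H_i(\fa')\otimes_S\CC\longrightarrow H_i(\cA'\otimes_S\CC).
\]
The outer terms live in degrees at most $\rho+i$ and $i\rho$, respectively. So $H_i(\fa')$ is generated in degrees at most $(i+1)\rho$. Adjoin variables of homological degree $i+1$ to kill these generators, and continue.
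\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $\cA$ be the resolution of Lemma~\ref{tate} in case (i), and the Koszul complex in case (ii). In both cases the hypothesis of Lemma~\ref{vanishing} holds. By the main lemma, the complex
\[
\cdots\longrightarrow\cC_2\longrightarrow\cC_1\longrightarrow\cC_0=\cO_{\Delta_k(\PP^n)}\longrightarrow\cO_{\Delta_k(X)}\longrightarrow0
\]
is exact. Let $\cZ_j\subset\cC_j$ be the image of $\cC_{j+1}$. Lemma~\ref{vanishing} gives injections
\[
H^1(\cZ_1(\bd))\hookrightarrow H^2(\cZ_2(\bd))\hookrightarrow\dots\hookrightarrow H^{nr+1}(\cZ_{nr+1}(\bd)).
\]
The last group vanishes because $\dim\Delta_k(\PP^n)\le nr$. Since also $H^1(\cN_1(\bd))=0$, the composition
\[
H^0(\cE_1(\bd))\longrightarrow H^0(\cC_1(\bd))\longrightarrow H^0(\cZ_0(\bd))
\]
is surjective.

Let $F\in\Sym^kS_d$ vanish on $\sigma_r(v_d(X))$. By Lemma~\ref{prolong} it defines a section of $\cZ_0(\bd)$. So on $\Delta_k(\PP^n)$ it agrees with an element
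\[
G\in\partial H^0(\cE_1(\bd))=\sum_{i=1}^kS_d^{\otimes(i-1)}\otimes I_d(X)\otimes S_d^{\otimes(k-i)}.
\]
After averaging we may assume that $G$ is symmetric. Then $G\in I(\langle v_d(X)\rangle)$, and $F-G\in I(\sigma_r(v_d(\PP^n)))$ by Lemma~\ref{prolong}. The opposite inclusion in \eqref{star} is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $X\ne\PP^n$ and let $\delta=\deg X$. Recall that $\Got(h_X)$ is the number of terms in the unique expression
\[
h_X(t)=\sum_{i\ge1}\binom{t+a_i-i+1}{a_i},\qquad a_1\ge a_2\ge\dots\ge0.
\]
Passing to a general hyperplane section deletes the terms with $a_i=0$ and lowers the other $a_i$ by one. So it does not increase the Gotzmann number, and in particular $\Got(h_X)\ge\delta$.

If $X$ has codimension at most one in its span, it is a complete intersection with $\sum e_i\le\delta+n$, and Theorem~\ref{precise}(ii) applies.

Otherwise a general curve section of $X$ is smooth and not planar. By Castelnuovo's bound \cite[Ch.~III]{ACGH}, its genus $g$ is at most $(\delta-2)^2/4$. Its Gotzmann number is $\binom\delta2+1-g$, so $\Got(h_X)\ge\delta^2/4$. Mumford's bound for smooth varieties \cite[Thm~3.12]{BM} gives $\reg(X)\le(\dim X+1)(\delta-2)+2\le n\delta$. Hence
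\[
(nr+1)\reg(X)\le(nr+1)n\delta\le\delta^2/4+n^2(nr+1)^2\le\Got(h_X)+n^2(nr+1)^2,
\]
and Theorem~\ref{precise}(i) applies. In both cases $c(r,n)=c_0+n^2(nr+1)^2$ suffices.
\end{proof}

\subsection{Proof of Theorem~\ref{closure}}

Let $B$ be the homogeneous coordinate ring of $\sigma_r(v_d(\PP^n))$ and let $\fl=I_d(X)B$. The ideal of $\sigma_r(v_d(X))$ is prime and contains $\fl$, so it contains the integral closure of $\fl$. Conversely, let $F$ be a form vanishing on $\sigma_r(v_d(X))$.

Let $z_1,\dots,z_r$ be vectors of $n+1$ indeterminates each. The map $[h]\mapsto\sum_ih(z_i)$ embeds $B$ in the field $\mathbb K=\CC(z_1,\dots,z_r)$. Every valuation of the fraction field of $B$ extends to $\mathbb K$. So, by the valuative criterion for integral closure \cite[\S6.8]{SH}, it suffices to show that $F\in\fl O$ for each valuation ring $O$ of $\mathbb K$ containing $B$.

Rescale each $z_i$ so that its coordinates lie in $O$ and one of them is a unit. A general complex linear form $x_0$ takes unit values on the rescaled vectors and does not vanish identically on $X$. In the chart $x_0\ne0$, the inclusion $B\subset O$ is then given by the restriction to $R_{\le d}$ of
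\[
p=\sum_{i=1}^rt_i\ev_{y_i}\colon R\to\mathbb K,\qquad t_i\in\mathbb K,\quad y_i\in O^n.
\]
Let $\Lambda$ be the image of $O\otimes R\to O^r$ under evaluation at $y_1,\dots,y_r$. It is a finitely generated integral $O$-algebra without torsion, hence a free $O$-module of rank at most $r$. Its reduction modulo the maximal ideal has dimension at most $r$, so it is spanned by $R_{\le r-1}$. By Nakayama's lemma, $R_{\le r-1}$ spans $\Lambda$ over $O$. Therefore, for any $f\in R$,
\[
p(fR)\subset O\cdot p(fR_{\le r-1}).
\]
Taking $f=1$ gives $p(R)\subset O$. The ideal $I$ of $X\cap\Af^n$ is generated by dehomogenised forms $f\in I(X)$ of degree at most $e$, and for these $fR_{\le r-1}\subset I_d(X)$. So $p(I)\subset\fl O$. Thus $p$ defines a homomorphism $\Sym R\to O$ which kills $J_r$ and maps $([h]:h\in I)$ into $\fl O$. By Corollary~\ref{affine}, $F\in\fl O$. \qed

\begin{remark}\label{sharp}
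Let $X$ be a smooth hypersurface of degree $e>r$ and let $d=e+r-2$. On a general line take the $e$ points of $X$ and a set $\Gamma$ of $r$ other points. The images of these $d+2$ points under $v_d$ satisfy a linear relation with nonzero coefficients. This gives a point $p\in\langle v_d(\Gamma)\rangle\cap\langle v_d(X)\rangle$. Suppose $p\in\sigma_r(v_d(X))$. Since $d\ge r-1$, it would lie in $\langle v_d(\Gamma')\rangle$ for a subscheme $\Gamma'\subset X$ of length $r$ \cite[\S2.1]{BGL}. But $\Gamma\sqcup\Gamma'$ has length $2r\le d+1$, so the two spans are disjoint. Hence even the equality of sets fails for this $d$.
\end{remark}

\section{Counter-examples in the original range}\label{negative}

\subsection{Cubics as functionals}

Let $U$ be a vector space of dimension $\nu$, regarded as an affine space with coordinate ring $R$. Then $R^*=\prod_jS^jU$ and $\ev_y=\exp(y)=\sum_jy^j/j!$. Let $\Sigma_s\subset R^*$ be the zero set of $J_s$. It is closed under coefficientwise limits, and $\Sigma_s+\CC\ev_y\subset\Sigma_{s+1}$. Define the Zariski closed set
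\[
W_s=\{C\in S^3U: C+S^{\le2}U\subset\Sigma_s\}.
\]
We say that a subset of $S^3U$ has \emph{border rank at most} $\rho$ if it lies in the affine cone over $\sigma_\rho(v_3(\PP U))$.

\begin{lemma}\label{W}
The set $W_s$ has dimension at most $s\nu$, and it contains all cubics of border rank at most $s-2\nu-1$.
\end{lemma}

\begin{proof}
The equations of $\sigma_s(v_3(\PP U))$, applied to the cubic part of a functional, belong to $J_s$. This gives the bound on the dimension.

In a suitable basis, an element of $S^{\le2}U$ has the form $a+\sum_i(b_iu_i+c_iu_i^2)$. It is a limit of linear combinations of $\exp(0)$ and the $\exp(\pm\epsilon u_i)$, so $0\in W_{2\nu+1}$. If $C\in W_j$, $Q\in S^{\le2}U$ and $u\in U$, then
\[
C+Q+6\epsilon^{-3}\bigl(\exp(\epsilon u)-1-\epsilon u-\tfrac12\epsilon^2u^2\bigr)\in\Sigma_{j+1}.
\]
Letting $\epsilon\to0$ gives $C+u^3\in W_{j+1}$. The second claim follows by induction and taking closures.
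\end{proof}

\begin{lemma}\label{step}
Let $Z\subset S^3U$ have border rank at most $\rho$, and let $N$ be a linear subspace with $Z+N=Z$. If $\ell,\theta\in U$ satisfy $\ell^3,\ell^2\theta\in N$, then $Z+\ell\theta^2+\ell^2U$ has border rank at most $\rho+1$.
\end{lemma}

\begin{proof}
For $w\in U$ we have
\[
\ell\theta^2+\ell^2w=\lim_{\epsilon\to0}\frac{(\ell+\epsilon\theta+\epsilon^2w)^3-\ell^3-3\epsilon\ell^2\theta}{3\epsilon^2}.\qedhere
\]
\end{proof}

\subsection{A line with many special points}

\begin{proposition}\label{line}
For all sufficiently large $r$ there are a vector space $U$ with $\dim U\le5\sqrt r-1$, an element $p_0\in S^{\le3}U$ and a vector $u\in U$ such that $p_0\notin\Sigma_{r-1}$, while
\begin{equation}\label{special}
p_0-\lambda u^3+\langle1,u,u^2\rangle\subset\Sigma_{r-1}
\end{equation}
for at least $8\cdot2^{r^{1/13}}$ values of $\lambda\in\CC$.
\end{proposition}

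\begin{proof}
We construct inside $W_{r-1}$ a sum of hypersurfaces of large degree whose linear span is too large to lie in $W_{r-1}$. Put
\[
m=\lceil r^{1/13}\rceil+5,\qquad q=\lceil r^{1/4}\rceil,\qquad \mu=100m,\qquad M=2^{m-1}-\tbinom m2.
\]
Note that $M\ge2^{m-2}\ge8\cdot2^{r^{1/13}}$.

\emph{Step 1: the hypersurfaces.} Let $E=E_1\oplus\dots\oplus E_{100}$ with $\dim E_j=m$. Let $K_j\subset S^2E_j$ be the span of $\binom m2-1$ general squares; it has codimension $m+1$. Let $H_j\subset S^2E_j$ be the closure of $\{\theta^2:\theta\in E_j\}+K_j$.

The variety $v_2(\PP E_j)$ has degree $2^{m-1}$ and codimension $\binom m2$. By the trisecant lemma \cite[Ch.~III]{ACGH}, the projection of a nondegenerate variety of codimension at least two from a general point on it is birational onto its image, and so lowers the degree by one. Hence $H_j$ is an irreducible hypersurface of degree $M+1$.

Put
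\[
K=\bigoplus_jK_j\oplus\bigoplus_{j<j'}E_jE_{j'}\subset S^2E,\qquad\kappa=\dim K.
\]
Then $\dim S^2E=\kappa+\mu+100$. The vectors whose squares were chosen to span $K_j$ span $E_j$. It follows that $E$ has a basis of vectors whose squares lie in $K$, and that $K$ has a basis consisting of squares.

\emph{Step 2: the space $U$.} Let $T\le q^2$ be an integer, to be chosen in Step 4. Define
\[
U=\bigoplus_{i=1}^TA_i\oplus\bigoplus_{\tau=1}^TB_\tau\oplus L,\qquad L=\bigoplus_{x=1}^{2q}E^{(x)},
\]
where $\dim A_i=\dim B_\tau=2$ and each $E^{(x)}$ is a copy of $E$. Thus $\nu=4T+2q\mu$.

Choose $T$ distinct pairs $(x_\tau,y_\tau)$ with $1\le x_\tau\le q<y_\tau\le2q$. For $\theta\in E$ put $\theta_\tau=\theta^{(x_\tau)}+\theta^{(y_\tau)}$, and let $L_\tau\subset L$ be the space of these vectors. Write $Q\mapsto Q^\tau$ for the induced isomorphism $S^2E\to S^2L_\tau$. Any two of the $L_\tau$ intersect in zero. The subspaces $S^2L_\tau$ of $S^2L$ are linearly independent, as one sees by projecting to the summands $E^{(x_\tau)}E^{(y_\tau)}$.

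Choose general vectors $a_{i\tau}\in A_i$ and $b_{i\tau}\in B_\tau$ for all $i,\tau$.

\emph{Step 3: cubics of small border rank.} Define subspaces of $S^3U$ by
\begin{align*}
N_0&=\textstyle\sum_GS^2G\cdot U,&N_1&=N_0+\textstyle\sum_\tau K^\tau U,\\
N_2&=N_1+\textstyle\sum_\tau B_\tau L_\tau U,&N_3&=N_2+\textstyle\sum_{i,\tau}a_{i\tau}b_{i\tau}U,
\end{align*}
where $G$ runs over the summands $A_i$, $B_\tau$ and $E^{(x)}$. Each $S^2G$ has a basis of squares, and a cubic $\ell^2w$ has border rank at most two. So $N_0$ has border rank at most $12T+2q\mu(\mu+1)$. We now apply Lemma~\ref{step} repeatedly, in three rounds.
\begin{itemize}
\item Take $\ell=\zeta_\tau$ and $\theta=0$, where $\zeta^2$ runs over a basis of $K$. Here $\ell^3\in N_0$. After $\kappa T$ applications we obtain $N_1$.
\item Take $\ell=b+\zeta_\tau$ and $\theta=0$, where $b$ runs over a basis of $B_\tau$ and $\zeta$ over a basis of $E$ with $\zeta^2\in K$. Here $\ell^3\in N_1$, and $\ell^2U\equiv b\zeta_\tau U$ modulo $N_1$. After $2\mu T$ applications we obtain $N_2$.
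\item For each pair $(i,\tau)$ take $\ell=a_{i\tau}+b_{i\tau}$ and any $\theta=\theta_{i\tau}\in L_\tau$. Here $\ell^3,\ell^2\theta\in N_2$. Modulo $N_2$ we have $\ell\theta^2\equiv a_{i\tau}\theta^2$ and $\ell^2U\equiv a_{i\tau}b_{i\tau}U$. This takes $T^2$ applications.
\end{itemize}
We conclude that the set
\[
Z=N_3+\Bigl\{\sum_{i,\tau}a_{i\tau}\theta_{i\tau}^2:\theta_{i\tau}\in L_\tau\Bigr\}
\]
has border rank at most
\[
\rho=T^2+(\kappa+2\mu+12)T+2q\mu(\mu+1).
\]

\emph{Step 4: a dimension count.} Let $T$ be the largest integer for which $\rho+2\nu+1\le r-1$. By Lemma~\ref{W}, $Z\subset W_{r-1}$. We have $\kappa\le\mu^2$ and $q\mu^3=O(r^{1/4+3/13})=o(\sqrt r)$. So $T\sim\sqrt r$ and $T\le q^2$, and $\nu\le5\sqrt r-1$ for large $r$. By the maximality of $T$,
\[
r\le T^2+(\kappa+2\mu+22)T+o(T).
\]
Multiplying by $\nu=4T+2q\mu$ gives
\begin{equation}\label{upper}
\dim W_{r-1}\le r\nu\le T^2\bigl(\nu+4\kappa+8\mu+88+o(1)\bigr).
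\end{equation}

Now consider $N_4=N_3+\sum_{i,\tau}a_{i\tau}S^2L_\tau$. It contains the following subspaces, where $i<i'$ and $\tau<\tau'$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{subspace}&\text{dimension}&\text{number}\\\hline
a_{i\tau}b_{i\tau}A_{i'}\oplus a_{i'\tau}b_{i'\tau}A_i&4&T\binom T2\\
a_{i\tau}b_{i\tau}B_{\tau'}\oplus a_{i\tau'}b_{i\tau'}B_\tau&4&T\binom T2\\
a_{i\tau}b_{i\tau}L+A_iB_\tau L_\tau&2q\mu+3\mu&T^2\\
B_\tau B_{\tau'}(L_\tau\oplus L_{\tau'})&8\mu&\binom T2\\
\bigoplus_\tau(A_iK^\tau+a_{i\tau}S^2L_\tau)&T(2\kappa+\mu+100)&T\\
\bigoplus_{\sigma=1}^T B_\tau K^\sigma&2\kappa T&T
\end{array}
\]
They lie in distinct summands of the decomposition of $S^3U$ induced by $U=\bigoplus A_i\oplus\bigoplus B_\tau\oplus L$. Adding the dimensions gives
\[
\dim N_4\ge T^2(\nu+4\kappa+8\mu+96)-4\mu T.
\]
By \eqref{upper}, $N_4\not\subset W_{r-1}$ for large $r$.

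\emph{Step 5: the line.} Number the triples $(i,\tau,j)$ by $s=1,\dots,100T^2$. For the $s$-th triple write $j(s)=j$, and define $\phi_s\colon S^2E_j\to S^3U$ by $\phi_s(Q)=a_{i\tau}Q^\tau$. Put
\[
Y_t=N_3+\sum_{s\le t}\phi_s(S^2E_{j(s)})+\sum_{s>t}\phi_s(H_{j(s)}).
\]
Since $K^\tau U\subset N_3$, the set $Y_0$ lies in the closure of $Z$, and so in $W_{r-1}$. For the same reason $Y_{100T^2}=N_4$. Let $t$ be the first index with $Y_t\not\subset W_{r-1}$, and let $(i,\tau,j)$ be its triple. Then there is a cubic $C_1$ such that
\[
C_1+\phi_t(H_j)+N_3\subset W_{r-1},
\]
while $C_1+\phi_t(Q)\notin W_{r-1}$ for some, and hence for general, $Q\in S^2E_j$.

For general $\theta\in E_j$, the square $\theta^2$ is a smooth point of the cone $H_j$. Projection of $\PP H_j$ from this point has degree $M$. So for general $Q$ there are $M$ distinct numbers $\lambda$ with $Q-3\lambda\theta^2\in H_j$. Put $C=C_1+\phi_t(Q)$ and $u=a_{i\tau}+\theta_\tau$. Then $u^3\equiv3\phi_t(\theta^2)$ modulo $N_0$, so $C-\lambda u^3\in W_{r-1}$ for these $M$ numbers. Since $C\notin W_{r-1}$, there is an element $p_0\in C+S^{\le2}U$ outside $\Sigma_{r-1}$. It has the required properties.
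\end{proof}

\subsection{Proof of Theorem~\ref{counter}}

Fix $r$, $U$, $p_0$ and $u$ as in Proposition~\ref{line}. Choose a homogeneous $g\in J_{r-1}$ with $g(p_0)\ne0$. Let $k$ be its degree. Choose $e_0\ge\max\{k,3\}$ such that $g$ involves only symbols $[h]$ with $\deg h<e_0$.

Let $n\ge5\sqrt r$. From now on $R=\CC[x,z]$, with $x=(x_1,\dots,x_{n-1})$, and $J_s$ and $\Sigma_s$ refer to this ring. Embed $U$ as a coordinate subspace of the hyperplane $z=0$. Then \eqref{special} remains true, and $g\in J_{r-1}$ involves only symbols $[x^\alpha]$. Let $\xi_j\in R^*$ extract the coefficient of the monomial $z^j$.

\begin{lemma}\label{tangent}
We have $p_0\in\Sigma_r$. If $1\le j\le2^{r^{1/13}}+2$, then every $F\in J_r$ has derivative zero at $p_0$ in the direction $\xi_j$.
\end{lemma}

\begin{proof}
Put $t=6\lambda\epsilon^{-3}$ and $p'=p_0-t\sum_{i=0}^3(\epsilon u)^i/i!$. If $\lambda$ satisfies \eqref{special}, then $p'\in\Sigma_{r-1}$ for all $\epsilon\ne0$. As $\epsilon\to0$, the functional $p'+t\ev_{(\epsilon u,0)}$ tends to $p_0$. So $p_0\in\Sigma_r$.

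The derivative in question is $\frac{\partial F}{\partial[z^j]}(p_0)$. The ideal $J_r$ is homogeneous for the grading in which $[x^\alpha z^i]$ has weight $i$, and $p_0$ vanishes on all symbols of positive weight. So we may assume that $F$ has weight $j$. Consider $p=p'+t\ev_{(\epsilon u,1)}$. Its values are
\[
p(x^\alpha)\in p_0(x^\alpha)+\lambda\epsilon\,\CC[\epsilon],\qquad p(x^\alpha z^i)=t\epsilon^{|\alpha|}x^\alpha(u)\quad(i\ge1).
\]
A monomial of $F$ has $a$ factors of positive weight, where $1\le a\le j$. Its contribution to $F(p)/t$ is a linear combination of terms
\[
\lambda^{a-1+b}\epsilon^c\qquad\text{with } b\ge0\text{ and }c\ge b-3(a-1).
\]
Let $G(\lambda)$ be the coefficient of $\epsilon^0$ in $F(p)/t$. It is a polynomial of degree at most $4(j-1)<8\cdot2^{r^{1/13}}$. It vanishes at every $\lambda$ satisfying \eqref{special}, because then $p\in\Sigma_r$ for all $\epsilon\ne0$. Hence $G=0$. Setting $\lambda=0$ in $F(p)/t$ leaves
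\[
\sum_\alpha\frac{\partial F}{\partial[x^\alpha z^j]}(p_0)\,\epsilon^{|\alpha|}x^\alpha(u).
\]
So $\frac{\partial F}{\partial[z^j]}(p_0)=G(0)=0$.
\end{proof}

\begin{lemma}\label{lower}
Let $d\ge e_0$ and $h\in R_{\le d+1}$. Then $g\cdot[h]$ is congruent modulo $J_r$ to an element of $\Sym^{k+1}R_{\le d}$.
\end{lemma}

\begin{proof}
We may assume that $h$ is a monomial of degree $d+1$. Write $h=h'\ell_1\cdots\ell_k$, where the $\ell_i$ are coordinate functions. Consider the function
\[
g(y_1,\dots,y_k)\,h'(y_0)\prod_{i=1}^k\bigl(\ell_i(y_0)-\ell_i(y_i)\bigr)
\]
on $(\Af^n)^{k+1}$. It vanishes on tuples with at most $r$ distinct entries: either $y_0$ equals some other $y_i$, or $y_1,\dots,y_k$ take at most $r-1$ values. By Lemma~\ref{prolong}, its symmetrisation lies in $J_r$. Expand the product. The term which uses $\ell_i(y_0)$ for every $i$ gives $g\cdot[h]$. All other terms have degree at most $d$ in each $y_i$.
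\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Choose affine coordinates in which the equation $f$ of $X$ satisfies $f(0)=0$ and $\frac{\partial f}{\partial z}(0)\ne0$. There is a polynomial $\varphi(x)$ with $\varphi(0)=0$ and $f(x,\varphi(x))\in(x)^4$. The automorphism $(x,z)\mapsto(x,z+\varphi(x))$ of $\Af^n$ preserves $J_r$ and fixes $g$ and each $\xi_j$. It takes $p_0$ to the functional
\[
p_1\colon h\longmapsto p_0\bigl(h(x,\varphi(x))\bigr).
\]
Hence Lemma~\ref{tangent} holds for $p_1$, and $g(p_1)\ne0$. Moreover $p_1$ vanishes on the ideal $(f)$, and it is nonzero on $R_{\le3}$.

Put $b=d-e+1$. For $h\in R$, let $\xi(h)$ be the coefficient of $z^b$ in the power series
\[
\frac{h(0,z)-h(0,0)}{f(0,z)}.
\]
Then $\xi$ is a linear combination of $\xi_1,\dots,\xi_{b+1}$, and $b+1\le2^{r^{1/13}}+2$. It vanishes on $I_d(X)=fR_{\le b-1}$, and $\xi(fz^b)=1$. By Lemma~\ref{tangent}, the restriction of $p_1+\eta\xi$ to $R_{\le d}$ is therefore a $\CC[\eta]/(\eta^2)$-valued point of the projective scheme $\sigma_r(v_d(\PP^n))\cap\langle v_d(X)\rangle$.

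The polynomial $fz^b$ has degree $d+1$. By Lemma~\ref{lower} there is a form $\Phi\in\Sym^{k+1}R_{\le d}$ with $\Phi\equiv g\cdot[fz^b]$ modulo $J_r$. This congruence shows that $\Phi$ vanishes on $\sigma_r(v_d(X))$. It also gives
\[
\Phi(p_1+\eta\xi)=g(p_1+\eta\xi)\cdot\eta\,\xi(fz^b)=\eta\,g(p_1)\ne0.
\]
So the intersection differs from $\sigma_r(v_d(X))$ as a scheme. By Theorem~\ref{closure} the two have the same support. Hence the intersection is not reduced.
\end{proof}

\end{document}
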